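\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}

\begin{document}
\title[]{Symplectic cork twists that preserve the smooth structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akbulut and Karakurt conjectured that twisting a symplectically embedded cork in a closed symplectic $4$--manifold with $b_2^+\geq 2$ always produces a fake copy. We disprove this conjecture, using a sequence of corks that begins with the Akbulut cork. In our examples the twist acts as the reflection in a class of square $-2$. It can preserve the canonical $\spinc$ structure. It can also remove that structure from the set of basic classes and still leave the diffeomorphism type unchanged.
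\end{abstract}

\maketitle

\section{Introduction}

Homeomorphic closed simply connected $4$--manifolds differ by a cork twist \cite{CFHS}, \cite{M}, and the cork may be chosen Stein \cite{AM}. Stein domains embed in closed symplectic manifolds \cite{LM}, \cite{AO}, so one would like to know whether twisting a symplectically embedded cork must change the smooth structure. Akbulut and Karakurt \cite{AK} studied this question for the following class of corks. A link $L=K_1\cup K_2\subset S^3$ is \emph{admissible} if:

\begin{itemize}
\item[({\bf 1})] each $K_i$ is an unknot;
\item[({\bf 2})] an orientation preserving involution of $S^3$ interchanges $K_1$ and $K_2$;
\item[({\bf 3})] $\mathrm{lk}(K_1,K_2)=\pm1$;
\item[({\bf 4})] in the tight $S^1\times S^2$ given by $0$--surgery on $K_1$, the knot $K_2$ has a Legendrian representative with $\tb=1$.
\end{itemize}

\noindent Putting a dot on $K_1$ and framing $K_2$ by $0$ gives a contractible manifold $W=W(L)$. Each representative in ({\bf 4}) gives $W$ a Stein structure, and we say that these structures are \emph{induced by the handlebody}. The involution in ({\bf 2}) gives an involution $\tau$ of $\partial W$. If $W\subset X$, we write $X_\tau$ for the result of regluing $W$ by $\tau$. A $\spinc$ structure $\s$ on $X$ determines a unique one $\s_\tau$ on $X_\tau$ that agrees with it outside $W$.

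The paper \cite{AK} studies the action of $\tau$ on the contact class in Heegaard Floer homology. It uses this action to show that the twist destroys the canonical basic class when $X\setminus W$ is a cap built from a Lefschetz fibration. It ends with the conjecture that, for \emph{every} symplectic embedding of $W$ in a closed symplectic manifold $X$ with $b_2^+(X)\geq2$, the twist gives a fake copy of $X$. If $\s$ is the canonical $\spinc$ structure, the conclusion can be read in two ways:

\begin{itemize}
\item[({\bf A})] $X_\tau$ is not diffeomorphic to $X$;
\item[({\bf B})] $(X_\tau,\s_\tau)$ is not diffeomorphic to $(X,\s)$.
\end{itemize}

\noindent Statement ({\bf A}) is what one needs in order to construct exotic manifolds. The weaker statement ({\bf B}) matches the definition of a fake copy in \cite{AK}. Both are false.

\begin{thm}\label{main}
There are admissible links $L_k$, $k\geq1$, with $W(L_1)$ the Akbulut cork, such that the handlebody of $W=W(L_k)$ induces two Stein structures $J^0$ and $J^2$ with the following property. Each of $(W,J^0)$ and $(W,J^2)$ embeds symplectically in a simply connected minimal closed symplectic manifold $X$, with $b_2^+(X)$ as large as we please, so that $X_\tau$ is diffeomorphic to $X$. Moreover:
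\begin{enumerate}
\item[(a)] for $J^0$, the diffeomorphism carries $\s_\tau$ to $\s$;
\item[(b)] for $J^2$, the Seiberg--Witten invariant of $(X_\tau,\s_\tau)$ vanishes.
\end{enumerate}
\end{thm}

Part (a) disproves the conjecture in its weaker reading. Part (b) shows that ({\bf A}) can fail even when the twist has exactly the effect on the canonical class that \cite{AK} predicts. The structures $J^0$ and $J^2$ are not drawn from the usual Legendrian picture of the cork, but ({\bf A}) fails for that picture as well.

\begin{thm}\label{usual}
Give the Akbulut cork $W$ the Stein structure defined by the usual Legendrian front of the Mazur pattern, stabilized once. Then $W$ embeds symplectically in a simply connected closed symplectic manifold $X$ with $b_2^+(X)\geq2$ such that $X_\tau$ is diffeomorphic to $X$.
\end{thm}

The proofs combine two constructions. The first moves the vertex of a Lagrangian cone off the origin of a Darboux ball. This opens the vertex into a $1$--handle, and so produces symplectically embedded Mazur manifolds inside Stein knot traces. The second undoes the cork twist by means of a sphere that is dual to both spheres of the associated $h$--cobordism.

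Common dual spheres are a familiar device; compare \cite{AKMR}, \cite{Ga}. The idea of changing Seiberg--Witten invariants by an $h$--cobordism from a manifold to itself goes back to Morgan and Szab\'o \cite{MS}; see also \cite{L}. Those corks come with no symplectic control. The pair of $(-1)$--framed handles in the proof of Theorem \ref{usual} was suggested by the interchanging cobordisms of Dai, Hedden and Mallick \cite{DHM}. Karakurt, Oba and Ukida \cite{KOU} showed that one cork can carry Stein structures whose contact classes behave differently.

Section \ref{sec:stein} constructs the symplectic embeddings, and Section \ref{sec:dual} gives the criterion for a twist to be trivial. In Section \ref{sec:main} we obtain Theorem \ref{main} from a more precise statement (Theorem \ref{reflect}), prove Theorem \ref{usual}, and say what remains open.

\section{stein domains and lagrangian cones}\label{sec:stein}

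We refer to \cite{Go} and \cite{CE} for Stein and Weinstein handlebodies. Attaching a $2$--handle along a Legendrian knot, with framing one less than the contact framing, gives a Stein domain that is well defined up to deformation. Deformation equivalent domains have symplectomorphic completions \cite[Proposition 11.8]{CE}. Hence the existence of a symplectic embedding, which we always understand up to a constant rescaling of the form, depends only on the deformation class.

We use one consequence of Weinstein's neighborhood theorem. Suppose that $H$ is a Weinstein domain in a symplectic $4$--manifold and that $D$ is a Lagrangian disk outside $H$, with $\partial D\subset\partial H$, tangent to the Liouville field near $\partial D$. Then a neighborhood of $H\cup D$ is the domain obtained by attaching a Weinstein handle to $H$ along $\partial D$.

For a Legendrian knot $\Lambda\subset S^3$, let $T(\Lambda)$ be its Stein trace and let $\alpha$ generate $H_2(T(\Lambda))$. Then
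\begin{equation}\label{eq:alpha}
\alpha^2=\tb(\Lambda)-1,\qquad \langle c_1,\alpha\rangle=\pm\rot(\Lambda),\qquad \langle[\omega],\alpha\rangle=0 .
\end{equation}

\begin{thm}\label{embed}(\cite{AO}; see also \cite{AY}, \cite{LM})
Every compact Stein $4$--manifold embeds symplectically in a simply connected minimal closed symplectic $4$--manifold with $b_2^+\geq 2$.
\end{thm}

By first taking boundary sums with Stein traces of positive framing, we can make $b_2^+$ as large as we please.

\begin{thm}\label{taubes}(\cite{T})
Let $(X,\omega)$ be closed and symplectic, with $b_2^+\geq2$ and canonical $\spinc$ structure $\s$. Then $SW(X,\s)=\pm1$. If $e\in H^2(X;\mathbb Z)$ is nonzero and $SW(X,\s+e)\neq0$, then $e\cdot[\omega]>0$.
\end{thm}

On $\mathbb C^2$ put $p_j=|z_j|^2/2$ and $\theta_j=\arg z_j$, so that $\omega=\sum dp_j\wedge d\theta_j$. Let $B_\rho=\{p_1+p_2\leq\rho\}$. For $a\geq0$ consider the primitive
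$$\lambda_a=(p_1-a)\,d\theta_1+p_2\,d\theta_2 ,$$
which for $a>0$ is defined away from $\{z_1=0\}$. Let $\Lambda\subset\partial B_1$ be a Legendrian knot that misses the coordinate axes. Parametrize it by $x\mapsto(p,\theta)=(v(x),\theta(x))$. The cone
$$C_a=\{(p,\theta)=((a,0)+s\,v(x),\ \theta(x))\ :\ s>0\}$$
is Lagrangian, because $\lambda_a$ vanishes on it. It is tangent to the Liouville field of $\lambda_a$ and lies in $\{p_1>a,\ p_2>0\}$.

If $T(\Lambda)\subset X$, then after rescaling $X$ contains $B_1$. It also contains a Lagrangian open disk $\mathcal L_0$, the union of $C_0\cap B_1$ and the core of the $2$--handle. The closure of $\mathcal L_0$ represents $\alpha$.

\begin{lemm}\label{slide}
Suppose that $T(\Lambda)\subset(X,\omega)$, with $X$ closed and $\tb(\Lambda)\neq1$. For small $a>0$ there are a symplectic form $\omega_a$ and an embedded $\omega_a$--Lagrangian open disk $\mathcal L_a$ such that
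$$\omega_a=\omega\ \text{ on }B_{1/3},\qquad \mathcal L_a\cap B_{1/3}=C_a\cap B_{1/3}.$$
As $a\to0$, the forms $\omega_a$ converge to $\omega$ and, away from the origin, the disks $\mathcal L_a$ converge to $\mathcal L_0$.
\end{lemm}

\begin{proof}
Choose a function $\chi(s)$ equal to $1$ for $s\leq1/2$ and to $0$ for $s\geq3/4$. Let $\mathcal L_a$ agree with $\mathcal L_0$ outside $B_1$, and define it inside $B_1$ by
$$(s,x)\mapsto\big((a\chi(s),0)+s\,v(x),\ \theta(x)\big).$$
This is an embedding for small $a$. The restriction of $\omega$ to $\mathcal L_a$ is $a\eta$, where $\eta=\chi'(s)\,ds\wedge d\theta_1$.

We claim that there is a closed $2$--form $\beta$ on $X$ that vanishes on $B_{9/20}$ and restricts to $\eta$ on $\mathcal L_0$. Since $\alpha^2\neq0$, the class $\alpha$ is nonzero in real homology. So some closed form $\beta_0$, vanishing near $B_{9/20}$, has the same integral over $\mathcal L_0$ as $\eta$. Then $\eta-\beta_0|_{\mathcal L_0}=d\nu$, where $\nu$ has compact support in the open disk $\mathcal L_0\setminus B_{9/20}$. Extend $\nu$ to a $1$--form on $X$ that vanishes on $B_{9/20}$, and put $\beta=\beta_0+d\nu$.

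The part of $\mathcal L_a$ obtained by deleting $\{s<2/5\}$ is a compact disk depending smoothly on $a$. Let $\Phi_a$ be an ambient isotopy, with $\Phi_0=\mathrm{id}$, that extends this family of parametrized disks. Put
$$\omega_a=\omega-a\,(\Phi_a)_*\beta .$$
For small $a$ this form is symplectic and equals $\omega$ on $B_{2/5+a}$. It vanishes on the compact disk by construction. It vanishes on the rest of $\mathcal L_a$, which lies in $C_a\cap B_{2/5+a}$.
\end{proof}

We draw Legendrian knots in $\partial(S^1\times B^3)$ as fronts in the annulus $\theta_1\in\mathbb R/2\pi\mathbb Z$, $|\theta_2|<\pi$. At a crossing, the strand of smaller slope is in front. The associated Kirby diagram consists of this annular diagram together with its axis, which carries the dot. The contact framing is $\tb=\mathrm{writhe}-\frac12\#\{\text{cusps}\}$. We write $W_R$ for the Stein domain obtained by attaching a $2$--handle to $S^1\times B^3$ along a front $R$.

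Call $R$ \emph{descending} if its slope $d\theta_2/d\theta_1$ is negative everywhere. The equation $p_1/p_2=-d\theta_2/d\theta_1$ then lifts $R$ to a Legendrian knot $\Lambda_R\subset\partial B_1$ that misses the axes. This knot is the closure of the annular diagram, and $\tb(\Lambda_R)=\tb(R)$.

\begin{prop}\label{inside}
Let $R$ be a descending front with $\tb(R)\neq1$, and suppose that $T(\Lambda_R)\subset(X,\omega)$ with $X$ closed. Then $W_R$ embeds symplectically in $(X,\omega_a)$ for small $a>0$. Moreover, let $c$ be a horizontal circle above the front. The embedding extends to a smooth embedding of the manifold $N$ obtained from $W_R$ by attaching a $0$--framed $2$--handle along $c$, and $H_2(N)$ is generated by $\alpha$.
\end{prop}

\begin{proof}
Let
$$H=\{(p_1-a)^2+p_2^2\leq a^2/4\}\subset B_{1/3}.$$
With the form $\lambda_a$ this is the standard $S^1\times B^3$. Where $p_2>0$, the contact structure on $\partial H$ is the kernel of $d\theta_2+\frac{p_1-a}{p_2}d\theta_1$. Therefore $C_a$ meets $\partial H$ in the Legendrian knot with front $R$. By Lemma \ref{slide}, the closure of $\mathcal L_a\setminus H$ is a Lagrangian disk attached along this knot, and a neighborhood of its union with $H$ is $W_R$.

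The disk $\{z_2=0,\ p_1\leq a/2\}$ meets $H$ only in its boundary circle, and it misses $\mathcal L_a$. In $\partial H$ that circle is a core of the solid torus complementary to a neighborhood of the front. So it is isotopic to $c$ in the complement of the knot. The disk induces the framing $\theta_2=\mathrm{const}$, which is the $0$--framing of $c$. This gives the second handle.

The union of $H$ and this handle is a ball in $B_{1/3}$. Hence $H_2(N)\cong\mathbb Z$ is generated by the class which, relative to $B_{1/3}$, is represented by $\mathcal L_a$. That class is $\alpha$.
\end{proof}

\section{cork twists and dual spheres}\label{sec:dual}

Let $L$ be admissible, and let $N$ be obtained from $W=W(L)$ by attaching $2$--handles along a framed link in $S^3\setminus L$. Let $Z$ be the manifold given by the same diagram, with the dot on $K_1$ replaced by a zero. For $i=1,2$, the core of the handle along $K_i$ and a pushed-in spanning disk of $K_i$ form a sphere $A_i\subset Z$ of square zero.

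Write $Z/A$ for the result of surgery on a sphere $A$ of square zero. Surgery on $A_i$ puts a dot on $K_i$, and the involution in ({\bf 2}) exchanges the two resulting fillings of $\partial W$. Thus
$$N=Z/A_1,\qquad N_\tau=Z/A_2 .$$
Since $W$ is contractible, $H_2(N)$ and $H_2(N_\tau)$ are both identified with $G=H_2(N\setminus W)$. Also $H_2(Z)$ is the orthogonal sum $G\oplus\langle A_1,A_2\rangle$.

\begin{lemm}\label{dual}
Suppose that $Z$ contains an embedded sphere $S$ of square zero that meets each of $A_1$ and $A_2$ transversely in one point. Then there is a diffeomorphism $N\to N_\tau$ which is the identity on the boundary. It acts on $G$ as the reflection in a class of square $\pm2$.
\end{lemm}

\begin{proof}
A regular neighborhood of $A_i\cup S$ is a punctured $S^2\times S^2$. Surgery on either sphere turns it into a $4$--ball. So $Z/A_i$ and $Z/S$ are diffeomorphic by a map that is the identity outside this neighborhood. Composing these maps gives
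$$Z/A_1\cong Z/S\cong Z/A_2 .$$

Orient the spheres so that $A_1\cdot A_2=S\cdot A_1=1$, and put $\epsilon=S\cdot A_2=\pm1$. Then $S=\epsilon A_1+A_2+b$ with $b\in G$, and $S^2=0$ gives $b^2=-2\epsilon$.

We have $H_2(Z/A)=A^\perp/A$, and the $i$-th diffeomorphism above identifies both $H_2(Z/A_i)$ and $H_2(Z/S)$ with $\langle A_i,S\rangle^\perp$. A class $x\in G$ is congruent modulo $A_1$ to $x-(x\cdot b)A_1$, which lies in $\langle A_1,S\rangle^\perp$. That class is congruent modulo $S$ to
$$x-(x\cdot b)A_1+\epsilon(x\cdot b)S=x+\epsilon(x\cdot b)(A_2+b),$$
which lies in $\langle A_2,S\rangle^\perp$. Reducing modulo $A_2$ leaves $x+\epsilon(x\cdot b)b$. This is the reflection in $b$.
\end{proof}

\begin{cor}\label{band}
Let $c\subset S^3\setminus L$ bound an embedded disk that meets each component of $L$ transversely in one point. Let $N$ be obtained from $W$ by attaching a $0$--framed $2$--handle along $c$. Then there is a diffeomorphism $N\to N_\tau$ which is the identity on the boundary and acts as $-1$ on $G\cong\mathbb Z$.
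\end{cor}

\begin{proof}
Push the disk slightly into $B^4$ and cap it with the core of the handle. The resulting sphere satisfies the hypothesis of Lemma \ref{dual}.
\end{proof}

\section{main theorem}\label{sec:main}

We describe fronts by words, read from left to right and closed up around the annulus. Strands are numbered from the top. The letter $\sigma_i$ denotes a crossing of strands $i$ and $i+1$. As a braid generator, it has the strand that moves down in front.

The letter $\kappa_i$ denotes the Legendrian clasp of strands $i$ and $i+1$, defined as follows. A left cusp appears between the two strands. Its upper branch crosses strand $i$, and its lower branch crosses strand $i+1$. The two original strands then end in a right cusp.

For $k\geq1$ put $n=2k+1$ and define, on $n$ strands,
$$Q_k=(\sigma_2\cdots\sigma_k)\,\kappa_{k+1}\,(\sigma_{k+2}\cdots\sigma_{2k}),\qquad P_k=Q_k\,\sigma_1 .$$
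The parentheses are empty when $k=1$. The front $P_k$ is a knot. We orient it so that the top $k+1$ strands run to the right and the other $k$ run to the left. It has winding number one, two cusps, and $2k+1$ crossings, all of them positive. Hence $\tb(P_k)=2k$.

Let $L_k$ consist of the axis $K_1$ and the knot $K_2=P_k$. The front $P_1=\kappa_2\sigma_1$ is the usual Legendrian Mazur pattern, and $W(L_1)$ is the Akbulut cork \cite{A}.

\begin{lemm}
The link $L_k$ is admissible.
\end{lemm}

\begin{proof}
Conditions ({\bf 3}) and ({\bf 4}) follow from the preceding counts, after stabilizing $2k-1$ times.

List the crossings from top to bottom: $\sigma_1,\dots,\sigma_k$, the two crossings of the clasp, and $\sigma_{k+2},\dots,\sigma_{2k}$. Consecutive crossings are joined by two arcs. There is also one loop at the first crossing and one at the last. Give the crossings decreasing heights in this order, and draw the joining arcs monotonically. The height function then has one maximum and one minimum on $K_2$. Its level sets complete to spheres that meet the axis twice. So $L_k$ is a two-bridge link, and in particular its components are unknotted.

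The three half-turns of a four-punctured bridge sphere extend over both trivial tangles. Two of them interchange the components, which gives ({\bf 2}).
\end{proof}

We next redraw $P_k$ as a descending front. Put
$$\Theta=\sigma_1\sigma_2\cdots\sigma_{n-1}\,\sigma_{n-1}\cdots\sigma_2\sigma_1 ,$$
the pure braid in which the first strand encircles all the others.

\begin{lemm}\label{front}
There is a descending front $R_k$ whose annular diagram is isotopic to $P_k\Theta^{-1}$, and which satisfies $\tb(\Lambda_{R_k})=0$ and $\rot(\Lambda_{R_k})=1$.
\end{lemm}

\begin{proof}
We draw a tangle front in the strip $0\leq t\leq1$, with vertical coordinate $\zeta$ and all slopes less than $1$. Its left ends will be horizontal, at heights $\zeta_1>\dots>\zeta_n$, and its right ends will be horizontal, at heights $\zeta_i+1$. Replacing $\zeta$ by $\zeta-t$ then makes the ends match and makes all slopes negative. After rescaling the two coordinates we obtain a descending front in the annulus.

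To \emph{lift} a horizontal strand, end it in a right cusp, return steeply upward and to the left, and resume horizontally from a left cusp. This uses no positive slopes. The returning segment is in front of everything it crosses.

Choose $\zeta_2>\dots>\zeta_n$ close to $0$, and put $\zeta_1=\zeta_2+1$. Let strand $1$ run horizontally across the whole strip. On strands $2,\dots,n$ draw a very flat copy of $Q_k$. Then lift strands $3,4,\dots,n$ by $1$, one after another. Each of them crosses only strand $2$. Finally lift strand $2$ by $2$, so that it crosses all the other strands. The right ends are now at the heights $\zeta_i+1$. As a smooth tangle, the result is
$$Q_k\,(\sigma_2^{-1}\cdots\sigma_{n-1}^{-1})(\sigma_{n-1}^{-1}\cdots\sigma_1^{-1})=P_k\Theta^{-1}.$$

The tangle $Q_k$ has writhe $2k$. Among strands $3,\dots,n$, there are $k-1$ running to the right and $k$ running to the left. Strand $2$ crosses each of them twice, which adds $-2(k-1)+2k=2$ to the writhe. Its crossing with strand $1$ adds $-1$. So the writhe is $2k+1$. There is one pair of cusps in the clasp and one pair in each of the $2k$ lifts. Hence $\tb=0$.

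The rotation number of the front is half the number of downward cusps minus half the number of upward cusps. The clasp contributes $0$. A lift contributes $-1$ on a strand running to the right and $+1$ on a strand running to the left. There are $k$ lifts of each kind, so the total is $0$.

This number is computed in a trivialization of the contact planes over a solid torus in $S^3$. It therefore differs from the rotation number in $S^3$ by a fixed multiple of the winding number. To find the multiple, take a single strand running to the right with one lift. Its front has rotation number $-1$. In $S^3$ it is an unknot with $\tb=-1$, and so has rotation number $0$. The multiple is thus $1$, and $\rot(\Lambda_{R_k})=1$.
\end{proof}

\begin{lemm}\label{swing}
Give $R_k$ the framing $-2$, and give a horizontal circle $c$ above it the framing $0$. In $S^1\times S^2$ this framed link is isotopic to $K_2\cup c'$, with both framings $0$, where $c'$ bounds a disk in $S^3$ meeting each component of $L_k$ once.
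\end{lemm}

\begin{proof}
Regard $c$ as a strand numbered $0$ and running to the right. On the $2$--sphere, a loop around strands $2,\dots,n$ is the inverse of a loop around strand $0$. So $\Theta^{-1}=\sigma_0^2$ in the spherical braid group, by an isotopy that moves only strand $1$. This isotopy carries $R_k\cup c$ to the diagram $P_k\sigma_0^2$. There the circle, now called $c'$, is still $0$--framed. It forms a single positive clasp with the top strand of $K_2$. It bounds a disk that meets the axis once and meets $K_2$ once, at the clasp.

Let $m$ be the new framing of $K_2$. Attach handles to $S^1\times B^3$ along both curves. The second homology is generated by the difference of the two handles. Its square is $-2$ in the first diagram and $m-2$ in the second. Hence $m=0$.
\end{proof}

Stabilize $R_k$ once by a small zigzag, so that it stays descending. The two choices of sign give fronts $R_k^0$ and $R_k^2$. The corresponding knots $\Lambda_k^r\subset S^3$ have
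$$\tb(\Lambda_k^r)=-1,\qquad \rot(\Lambda_k^r)=r\in\{0,2\}.$$
For $k=1$ they are right-handed trefoils. By Lemma \ref{swing}, the front $R_k^r$ is a Legendrian representative of $K_2$ as in ({\bf 4}). Let $J^r$ be the Stein structure that it induces on $W(L_k)$.

\begin{thm}\label{reflect}
Let $(X,\omega)$ be any closed symplectic $4$--manifold that contains $T(\Lambda_k^r)$, and let $\s$ be its canonical $\spinc$ structure. Then $(W(L_k),J^r)$ embeds symplectically in $(X,\omega_a)$, where $\omega_a$ is an arbitrarily small deformation of $\omega$. There is a diffeomorphism $f\colon X_\tau\to X$ such that
$$f_*\s_\tau=\s+\frac r2\,\mathrm{PD}(\alpha),$$
where $\alpha$ is the class of the trace, oriented so that $\langle c_1(\s),\alpha\rangle=r$.
\end{thm}

\begin{proof}
Proposition \ref{inside} gives the symplectic embedding, together with a submanifold $N\subset X$ obtained from $W$ by attaching a handle along $c$. By Lemma \ref{swing}, this $N$ is of the kind considered in Corollary \ref{band}. Extend the inverse of the diffeomorphism given there by the identity. We obtain $f\colon X_\tau\to X$ with $f_*\alpha=-\alpha$.

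The structures $f_*\s_\tau$ and $\s$ agree outside $N$. So they differ by a class coming from $H^2(N,\partial N)\cong H_2(N)$, that is, by $j\,\mathrm{PD}(\alpha)$ for some integer $j$. Evaluate their Chern classes on $\alpha$. Since $f_*\alpha=-\alpha$ and $\alpha^2=-2$, we get $-r=r-4j$. Hence $j=r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $T(\Lambda_k^r)$ in $X$ by Theorem \ref{embed}, and apply Theorem \ref{reflect}. The forms $\omega$ and $\omega_a$ are joined by a path of symplectic forms, so they have the same canonical $\spinc$ structure. If $r=0$, then $f_*\s_\tau=\s$. If $r=2$, then
$$SW(X_\tau,\s_\tau)=\pm SW(X,\s+\mathrm{PD}(\alpha)).$$
The class $\alpha$ is nonzero, and $\langle[\omega],\alpha\rangle=0$ by \eqref{eq:alpha}. So this invariant vanishes by Theorem \ref{taubes}.
\end{proof}

The same computation confirms that the manifolds $W(L_k)$ are corks.

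\begin{cor}
The involution $\tau$ does not extend to a diffeomorphism of $W(L_k)$.
\end{cor}

\begin{proof}
An extension would give a diffeomorphism $(X_\tau,\s_\tau)\cong(X,\s)$ for every embedding. For the embedding in Theorem \ref{main}(b), the first invariant is $0$ and the second is $\pm1$.
\end{proof}

We turn to the usual Stein structure. Let $K$ be the closure in $S^3$ of the two-strand tangle consisting of a clasp $\kappa$ and two negative full twists. Let $\gamma$ be the axis of this closure. The knot $K$ is the positive twist knot $m(5_2)$. We need two facts about it.

\begin{itemize}
\item Legendrian representatives of $K$ with $\tb=0$ have rotation number $\pm1$ and are determined by it \cite[Theorem 1.1]{ENV}. Reversing the orientation changes the sign, so there is just one unoriented class.
\item The symmetry group of $K$ is $\mathbb Z/2\times\mathbb Z/2$ \cite{KS}. It is realized by the half-turns of the standard picture of a twist knot, and these preserve $\gamma$. So every orientation preserving diffeomorphism of $(S^3,K)$ preserves the unoriented isotopy class of $\gamma$ in $S^3\setminus K$.
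\end{itemize}

\begin{proof}[Proof of Theorem \ref{usual}]
Let $W$ be defined by $P_1=\kappa_2\sigma_1$, stabilized once with either sign. Let $h$ be a horizontal Legendrian circle above the front; it has $\tb=0$. Let $\gamma$ be a small circle around strands $2$ and $3$, placed next to the clasp. Define $N$ by attaching $(-1)$--framed handles to $W$ along $h$ and $\gamma$. The handle along $h$ is a Weinstein handle, and the one along $\gamma$ is only smooth.

\emph{Step 1: the twist is trivial in $N$.} The curve $\gamma$ lies on a sphere $\{\mathrm{pt}\}\times S^2$ that meets $K_2\cup h$ in four points. Move $\gamma$ along this sphere, away from strands $2$ and $3$, until it becomes a small circle around strand $1$ and $h$. The framing is unchanged.

In the resulting diagram, $h$ bounds a disk that meets $K_1$ once and misses $K_2$. The curve $\gamma$ bounds a disk that meets $K_2$ once and misses $K_1$. Also $\gamma$ crosses the first disk exactly once. Push the two disks slightly into $B^4$, the second one deeper, and cap them with the cores of the handles. We get spheres $E_1,E_2\subset Z$ of square $-1$ that meet in one point. Each $E_i$ meets $A_i$ once and misses the other sphere $A_j$.

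Orient $E_1$ and $E_2$ so that they intersect positively, and resolve the intersection. The result is a sphere of square $-1-1+2=0$ that meets each $A_i$ once. By Lemma \ref{dual}, $N_\tau$ and $N$ are diffeomorphic relative to the boundary. So $X_\tau\cong X$ whenever $N\subset X$.

\emph{Step 2: another description of $N$.} The handle along $h$ cancels the $1$--handle. Thus $W\cup h$ is deformation equivalent to a Stein trace $T(\Lambda)$. Smoothly, the cancellation lowers the framing of $K_2$ to $-1$, so $\tb(\Lambda)=0$. It also inserts a negative full twist $\Theta^{-1}\sigma_2^{-2}$ on the three strands. Hence $\Lambda$ is the closure of
$$\kappa_2\,\sigma_1\,\Theta^{-1}\sigma_2^{-2}=\kappa_2\,\sigma_2^{-2}\sigma_1^{-1}\sigma_2^{-2}.$$
A Markov move away from $\gamma$ removes the first strand. It leaves a clasp and two negative full twists, with $\gamma$ as axis. So $(\Lambda,\gamma)$ is smoothly the link $(K,\gamma)$, and $N$ is $T(\Lambda)$ with a $(-1)$--framed handle attached along $\gamma$.

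\emph{Step 3: the embedding.} In $\partial B_1$ take the Legendrian unknot given by $p_1=p_2$ and $(\theta_1,\theta_2)=(t,-t)$. In a thin standard neighborhood of it, draw the two-strand pattern $\kappa$ with one stabilization. This gives a Legendrian knot $\Lambda^\flat$ with $\tb=0$. Embed $T(\Lambda^\flat)$ in a closed manifold $X_0$ by Theorem \ref{embed}, and apply Lemma \ref{slide}.

Let $X$ be the symplectic blow-up of $(X_0,\omega_a)$ obtained by removing $\{p_1+p_2<a\}$ and collapsing the Hopf circles on its boundary. The disk $\mathcal L_a$ is unaffected. Near the point of $X$ lying over $p=(a,0)$, use the action-angle coordinates
$$u_1=p_1+p_2-a,\quad u_2=p_2,\qquad \phi_1=\theta_1,\quad\phi_2=\theta_2-\theta_1 .$$
In these coordinates $\lambda_a=u_1d\phi_1+u_2d\phi_2$, and the exceptional sphere is $\{u_1=0\}$. The set $B'=\{u_1+u_2\leq a/2\}$ is a Darboux ball, and $C_a$ is a cone in it.

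Let $\Lambda'=C_a\cap\partial B'$. It is given by the same Legendrian pattern as $\Lambda^\flat$, now drawn along the curve $(\phi_1,\phi_2)=(t,-2t)$. That curve is an unknot with $\tb=-2$. It is a core of the complement of the circle $\gamma'=\partial B'\cap\{u_1=0\}$. Therefore $(\Lambda',\gamma')$ is smoothly the link $(K,\gamma)$, and $\tb(\Lambda')=0$.

A neighborhood of $B'\cup\mathcal L_a$ is $T(\Lambda')$. The part of the exceptional sphere outside $B'$ misses $\mathcal L_a$, and it is the core of a $(-1)$--framed handle along $\gamma'$. By the first fact above, a contact isotopy carries $\Lambda$ to $\Lambda'$. By the second, it carries $\gamma$ to a curve isotopic to $\gamma'$ in the complement of $\Lambda'$. So $N$ embeds in $X$, and the embedding is symplectic on $W$.

The manifold $X=X_0\#\overline{\mathbb{CP}}{}^2$ is simply connected and has $b_2^+\geq2$. Step 1 completes the proof.
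\end{proof}

\begin{rem}
Theorem \ref{main}(a) does not conflict with the nontriviality of the action of $\tau$ on Floer homology, which involves no choice of Stein structure. The inflation argument of \cite{AK} uses more than condition ({\bf 4}). It needs a meridian of the dotted circle that is Legendrian, with $\tb=0$, in the complement of the chosen representative of $K_2$. For the fronts $P_k$, a horizontal circle is such a meridian. For the fronts $R_k^r$, the horizontal circle is instead the curve $c'$ of Lemma \ref{swing}.
\end{rem}

\begin{rem}
We have not shown that ({\bf B}) fails for a Stein structure that admits such a meridian, and we expect it to hold in that case. Theorem \ref{usual} shows that ({\bf A}) fails even then. Our constructions also use the shape of the patterns $P_k$, so they leave the following question open.
\end{rem}

\noindent\textbf{Question:} Does every Stein cork embed symplectically in some closed symplectic $4$--manifold $X$, with $b_2^+(X)\geq2$, in such a way that $X_\tau$ is diffeomorphic to $X$?

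\end{document}
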